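# The Computational Complexity of Tunable Leakage Measures and Privacy-Utility Tradeoffs

Claude

*Autonomous unpublished manuscript*

**Abstract**—Liao, Kosut, Sankar and Calmon introduced $\alpha$-leakage and maximal $\alpha$-leakage, and asked how to release a dataset with the least leakage under a distortion constraint. We determine the complexity of these problems when the data distribution or the mechanism is given by a randomized circuit. The main result concerns datasets with a sensitive attribute $S$, for which they obtained only a lower bound. It is PSPACE-complete to distinguish datasets that admit a release independent of $S$ from datasets for which every admissible release narrows $S$ down to two candidates. The optimal leakage is zero in the first case and within $1.01$ bits of $H(S)$ in the second, for all $\alpha$ at once. The distortion is the largest entrywise error, and the gap survives when the permitted error grows by any factor below two. For Hamming distortion on binary data, the gap is zero versus $H(S)$ minus a logarithmic term. Unless the polynomial hierarchy collapses, there are datasets on which perfect privacy is feasible but every efficient mechanism reveals all but two bits of $S$. We also show that approximating the maximal $\alpha$-leakage of a circuit to within one bit is PSPACE-complete for every finite $\alpha>1$, as is approximating its Shannon capacity. In contrast, the two endpoints of the family, mutual information and maximal leakage, can be approximated in AM. The reductions start from a recent sum-check construction of Liu.

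## I. Introduction and Overview

A leakage measure serves two purposes. An auditor evaluates it on a given mechanism, and a data curator minimizes it over all mechanisms that keep the data useful. Liao et al. [1] proposed a family of measures indexed by $\alpha\in[1,\infty]$, which runs from mutual information (MI) to the maximal leakage of Issa et al. [2]. They showed that maximal $\alpha$-leakage is the Arimoto capacity for $\alpha>1$. They also solved the privacy-utility tradeoff (PUT) under a hard distortion constraint when the whole dataset is sensitive. When only an attribute $S$ is sensitive, they gave a lower bound and conditions for its tightness. A basic question in that setting, studied in [3] for a different utility measure, is whether the leakage can be made zero.

If all distributions are written out as tables, these are convex optimization problems. However, a dataset of $n$ bits has $2^n$ values, and in applications one has a program that samples the data or runs the mechanism. This paper asks what can be computed from such a program.

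Earlier hardness results for loop-free programs mostly concern exact thresholds. Yasuoka and Terauchi [4] proved PP-hardness for several leakage measures, and Gaboardi et al. [5] proved that verifying pure differential privacy is $\mathrm{coNP}^{\#\mathrm P}$-complete. Such results leave room for approximation. Indeed, the entropy of a samplable distribution, and therefore MI, can be approximated in $\mathrm{AM}\cap\mathrm{coAM}$ [6]. On the design side, Ullman and Vadhan [7] proved cryptographic hardness for differentially private synthetic data. Making several distributions equal by bounded perturbations is a multimarginal transport problem [8]. For explicitly listed points, the related barycenter problem is NP-hard when the number of marginals grows [9].

The closest work is in quantum complexity. Kobayashi et al. [10] studied whether some input makes the output of a quantum circuit nearly uniform. Liu [11] recently proved that this question is PSPACE-hard already for classical samplers, and deduced $\mathrm{QIP}(2)=\mathrm{PSPACE}$. His proof turns the sum-check protocol of Shamir [12] and Shen [13] into a sampler. **Lemma 1 below is a variant of Liu's theorem, and we claim no priority for its idea.** We prove it in full because we need an exact partition, sets of equal size, and polynomially bounded degrees. The hardness parts of Theorems 1 and 2 follow quickly from this variant. Theorems 3 and 5 need further steps, which turn an inverse-polynomial defect into nearly complete disclosure under a standard distortion measure.

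### A. Contributions and Organization

- We show that approximating maximal $\alpha$-leakage is PSPACE-complete for every finite $\alpha>1$ and AM-complete for $\alpha=\infty$. For finite $\alpha$, additive error $n^{1-\delta}$ remains PSPACE-hard, while error $\varepsilon n$ is attainable in the polynomial hierarchy (Sec. III).
- We show that the hard-distortion PUT for entirely sensitive datasets is PSPACE-hard to approximate for every $\alpha$ (Sec. IV-A).
- As our main result, we show that distinguishing perfect privacy from disclosure of all but about one bit is PSPACE-complete. This holds even for a secret with three values. We deduce a nearly maximal gap between optimal and efficient mechanisms (Sec. IV-B).
- We prove corresponding results for binary datasets under hard and average Hamming distortion (Sec. V).

## II. Preliminaries

Logarithms are to base two. For a channel $W$, we write $W_x=W(\cdot|x)$, and $PW$ is the output distribution under the input distribution $P$.

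**Definition 1.** The Sibson information and the capacity of order $\alpha\in(1,\infty)$ are
$$I_\alpha(P,W)=\frac{\alpha}{\alpha-1}\log\sum_y\Big(\sum_xP(x)W(y|x)^\alpha\Big)^{1/\alpha},\qquad C_\alpha(W)=\max_P I_\alpha(P,W).$$
By continuous extension, $C_1$ is the Shannon capacity and $C_\infty(W)=\log\sum_y\max_xW(y|x)$.

For $\alpha>1$ and a prior of full support, maximal $\alpha$-leakage equals $C_\alpha(W)$. For $\alpha=1$ it equals the MI under the prior [1, Thm. 2]. We use three standard facts about the Rényi divergence $D_\alpha$ [14], [15].

- **(F1)** $C_\alpha(W)=\min_Q\max_xD_\alpha(W_x\|Q)$, and $D_\alpha$ is convex in its second argument.
- **(F2)** $C_\alpha(W^{\otimes N})=NC_\alpha(W)$ for $1\le\alpha\le\infty$.
- **(F3)** $D_\beta(P\|Q)\ge\frac\beta2\|P-Q\|_1^2$ for $0<\beta\le1$.

**Definition 2** ([1]). Let $S$ be uniform on $\mathcal S$. For $\alpha\in(1,\infty)$, the $\alpha$-leakage from $S$ to $Y$ is
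$$\mathcal L_\alpha(S\to Y)=\log|\mathcal S|+\frac{\alpha}{\alpha-1}\log\max_{\hat P}\mathbb E\big[\hat P(S|Y)^{\frac{\alpha-1}{\alpha}}\big],\tag{1}$$
where $\hat P$ ranges over conditional distributions. The endpoints are defined by continuity.

This quantity equals $I(S;Y)$ at $\alpha=1$, is nondecreasing in $\alpha$, and is at most the maximal $\alpha$-leakage from $S$ to $Y$. Put $\ell=\lceil\log|\mathcal S|\rceil$. Suppose that $S$ belongs to a list $\Lambda(Y)$ of size at most $L$ with probability at least $1-2^{-\ell-20}$. Then Fano's inequality gives
$$\mathcal L_\alpha(S\to Y)\ge I(S;Y)\ge\log(|\mathcal S|/L)-0.01\qquad\text{for all }\alpha\in[1,\infty].\tag{2}$$

A *circuit* $W$ is a Boolean circuit with data inputs and independent fair coins. We identify it with the channel that it computes and denote its size by $|W|$. All decision problems are promise problems. AM is the class of problems with Arthur-Merlin proofs, and PH is the polynomial hierarchy, with $\mathrm{AM}\subseteq\Pi_2^p\subseteq\mathrm{PH}\subseteq\mathrm{PSPACE}$.

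Throughout, $\Psi$ is a fully quantified CNF formula in which each variable occurs at most three times. Deciding its truth is PSPACE-complete. To obtain the occurrence bound from an arbitrary formula, replace each occurrence by a fresh innermost existential variable, and link each original variable and its copies by a cycle of implications. The symbol $\mathrm{poly}$ denotes a quantity bounded by a fixed polynomial in the length of $\Psi$.

## III. The Complexity of Maximal $\alpha$-Leakage

### A. From Formulas to Coverings

The following lemma produces a family of sets, called *cells*. If $\Psi$ is true, some of the cells form a partition. If $\Psi$ is false, a weight function shows that no mixture of cells is close to uniform.

**Lemma 1** (cf. [11]). *From $\Psi$ one can compute in polynomial time a power of two $q\le\mathrm{poly}$ and a circuit that lists sets*
$$\mathcal C(\xi,h)=\{w_0(\xi,h),\dots,w_{K-1}(\xi,h)\}\subseteq\mathcal W,\qquad \xi\in\Xi,\ h\in\mathcal H,$$
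*each with $K=q^2$ distinct elements. Here $\Xi,\mathcal H,\mathcal W$ are Boolean cubes, $|\mathcal H|=q^4$ and $|\mathcal W|=K|\Xi|$. Moreover:*

1. *Every $w\in\mathcal W$ lies in $\mathcal C(\xi,h)$ for at least one and at most $2q^4$ pairs $(\xi,h)$. These pairs can be listed in polynomial time.*
2. *If $\Psi$ is true, there are labels $h_\xi^\star$ such that the cells $\mathcal C(\xi,h_\xi^\star)$, $\xi\in\Xi$, partition $\mathcal W$.*
3. *If $\Psi$ is false, there is a function $\psi:\mathcal W\to[-1,1]$ of mean zero whose sum over every cell is at most $-4$.*

The proof is in Appendix A.

### B. Evaluating a Mechanism

Let $\mathrm{Leak}_\alpha$ be the following problem: given a circuit $W$ and an integer $k$, decide whether $C_\alpha(W)\ge k+1$ or $C_\alpha(W)\le k$.

**Theorem 1.**

1. *For every $\delta>0$, it is PSPACE-hard to distinguish, given $W$ and $k$, between*
$$C_\alpha(W)=k\ \text{ for all }\alpha\in[1,\infty]\qquad\text{and}\qquad C_\alpha(W)\le k-|W|^{1-\delta}/\alpha\ \text{ for all }\alpha\in[1,\infty).$$
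2. *For every fixed rational $\alpha\in[1,\infty)$, $\mathrm{Leak}_\alpha$ is PSPACE-complete.*
3. *For every such $\alpha$ and every $\varepsilon>0$, $C_\alpha(W)$ can be estimated within $\varepsilon n$ in polynomial time with an oracle in PH. Here $n$ is the number of data inputs of $W$.*
4. *$\mathrm{Leak}_\infty$ is AM-complete.*

The proof is in Appendix B.

**Remark 1.** Mutual information under a samplable prior can be approximated in AM [6]. Thus both endpoints of the family in [1] lie in AM, while every order between them is PSPACE-complete. The dependence on $\alpha$ in Part 1 is nearly sharp, since a uniform input gives $C_\infty-\frac{n}{\alpha-1}\le C_\alpha\le C_\infty$.

## IV. Privacy-Utility Tradeoff with a Hard Distortion Constraint

A mechanism is *feasible* if $d(X,Y)\le D$ with probability one. The predicate $d(x,y)\le D$ is given by a circuit, and every $x$ has at least one admissible $y$.

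### A. Entirely Sensitive Datasets

Let $X$ be uniform on a Boolean cube. Let $\mathrm{PUT}^{\max}_\alpha$ be the least maximal $\alpha$-leakage from $X$ to $Y$ over feasible mechanisms. For $\alpha>1$, [1, Cor. 1] gives
$$\mathrm{PUT}^{\max}_\alpha=-\log\max_Q\min_xQ\{y:d(x,y)\le D\}.\tag{3}$$

**Theorem 2.** *For every $\delta>0$, it is PSPACE-hard to distinguish, given a distortion circuit of size $z$ and an integer $k$, between*
$$\mathrm{PUT}^{\max}_\alpha\le k\ \text{ for all }\alpha\in[1,\infty]\qquad\text{and}\qquad\mathrm{PUT}^{\max}_\alpha\ge k+z^{1-\delta}\ \text{ for all }\alpha\in[1,\infty].$$
*For $\alpha>1$, the tradeoff can be estimated within any fixed additive error in polynomial space.*

The proof is in Appendix C. In particular, optimal design is PSPACE-complete even for maximal leakage, whose evaluation lies in AM.

### B. Datasets with a Sensitive Attribute

Now $S$ is uniform on $\mathcal S=\{0,\dots,|\mathcal S|-1\}$, and a circuit called the *sampler* generates $X$ from $S$. Following [1], the mechanism may see both, and
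$$\mathrm{PUT}_\alpha=\min_{P_{Y|S,X}\ \text{feasible}}\mathcal L_\alpha(S\to Y).$$

We first reduce the cells of Lemma 1 to triangles. The reduction adapts the cycle gadget of the NP-completeness proof for three-dimensional matching [16].

**Lemma 2.** *From $\Psi$ one can compute in polynomial time a circuit that lists the neighbors of each vertex of a tripartite graph. The parts $\mathcal V_0,\mathcal V_1,\mathcal V_2$ are copies of $\{0,1\}^b$, and all degrees are at most $\Delta$. One can also compute $\gamma\in(0,1]$, with $b,\Delta,1/\gamma\le\mathrm{poly}$, such that:*

1. *If $\Psi$ is true, the vertex set can be partitioned into triangles.*
2. *If $\Psi$ is false, there is a function $\chi$ from the vertices to $[-1,1]$ that has mean zero on each part and sum at most $-\gamma$ on every triangle.*

The proof is in Appendix D. We can now state the main theorem.

**Theorem 3** (Perfect privacy or disclosure). *Given $\Psi$ and an integer $|\mathcal S|\ge3$ written in binary, one can construct in polynomial time a sampler for $X\in\{-2,0,2\}^n$ with the following properties.*

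1. *If $\Psi$ is true, there is a function $Y$ of $X$, with values in $\{-1,1\}^n$, such that $\|X-Y\|_\infty\le1$ and $Y$ is independent of $S$.*
2. *If $\Psi$ is false, there are lists $\Lambda(y)\subseteq\mathcal S$, $y\in\mathbb R^n$, of size at most two such that every mechanism $P_{Y|S,X}$ with $\|X-Y\|_\infty<2$ almost surely satisfies*
$$\Pr[S\in\Lambda(Y)]\ge1-2^{-\ell-20}.$$

The proof is in Appendix E. In outline, each vertex is encoded by a word, and three words can be moved to a common release exactly when their vertices form a triangle. The dataset consists of many independent words, drawn from parts selected by hash values of $S$. If $\Psi$ is false, the function $\chi$ lets the adversary exclude one of the three values of every hash. The hashes are chosen so that no three secrets can all survive.

**Remark 2.** The zero entries of $X$ may be read as blanks. The mechanism must keep the sign of every other entry and is free to fill in the blanks. The threshold $2$ in Part 2 cannot be increased, because $Y=0$ has error at most $2$ and leaks nothing.

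The next theorem gives the matching upper bound.

**Theorem 4.** *Given $|\mathcal S|$, a sampler and a distortion circuit, one can distinguish $\mathrm{PUT}_1=0$ from $\mathrm{PUT}_1\ge1/2$ in polynomial space.*

The proof is in Appendix F. Combining Theorems 3 and 4 with (2) gives the following.

**Corollary 1.** *For datasets and releases in $\{-2,\dots,2\}^n$ under the constraint $\|X-Y\|_\infty\le1$, with $|\mathcal S|\ge 3$, it is PSPACE-complete to distinguish between*
$$\mathrm{PUT}_\alpha=0\ \text{ for all }\alpha\in[1,\infty]\qquad\text{and}\qquad\mathrm{PUT}_\alpha\ge\log|\mathcal S|-1.01\ \text{ for all }\alpha\in[1,\infty].$$
*This remains true if $|\mathcal S|$ is fixed to $3$, if maximal $\alpha$-leakage replaces $\alpha$-leakage, or if the mechanism sees only $X$.*

The leakage never exceeds $\log|\mathcal S|$, so this gap is within $1.01$ bits of the largest possible. It also limits what a general formula can achieve. Unless $\mathrm{PH}=\mathrm{PSPACE}$, every lower bound on the PUT that can be approximated in PH misses almost all of the leakage on some instances.

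The difficulty extends from computing the optimal value to running a good mechanism.

**Corollary 2** (Efficient mechanisms). *Suppose that $\mathrm{PSPACE}\ne\Sigma_2^p$, and let $p$ be any polynomial. For infinitely many $\ell$, there is an instance as in Corollary 1, with an $\ell$-bit secret and a sampler of size $\ell^{O(1)}$, such that:*

1. *some feasible mechanism has zero leakage;*
2. *every feasible mechanism computed by a circuit of size at most $p(\ell)$ has $\mathcal L_\alpha(S\to Y)>\ell-2$ for all $\alpha\in[1,\infty]$.*

The proof is in Appendix G.

## V. Applications: Hard and Average Hamming Distortion

The examples in [1] include Hamming distortion, imposed either with probability one or on average. Here the mechanism has one budget for the whole dataset and can concentrate it on a few parts. A code with good list decoding overcomes this difficulty. We write $d_{\mathrm H}$ for the number of differing positions.

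**Theorem 5.** *Given $\Psi$ and $|\mathcal S|\ge3$ in binary, one can construct in polynomial time a sampler for $X\in\{0,1\}^n$, a radius $D$, and numbers $L$ and $\rho\in(0,1]$. They satisfy $L,1/\rho\le\mathrm{poly}$, with bounds independent of $|\mathcal S|$, and have the following properties.*

1. *If $\Psi$ is true, there is a mechanism that sees only $X$, satisfies $d_{\mathrm H}(X,Y)\le D$, and makes $Y$ independent of $S$.*
2. *If $\Psi$ is false, there are lists $\Lambda(y)$ of size at most $L$ such that every mechanism $P_{Y|S,X}$ satisfies*
$$\Pr\big[S\notin\Lambda(Y),\ d_{\mathrm H}(X,Y)\le(1+\rho)D\big]\le2^{-\ell-20}.$$

*For $|\mathcal S|=3$, one can take $L=2$.*

The proof is in Appendix H.

**Corollary 3.** *Consider binary datasets with an $\ell$-bit secret.*

1. *Under hard Hamming distortion, it is PSPACE-complete to distinguish zero leakage from optimal $\alpha$-leakage at least $\ell-O(\log\ell)$ for all $\alpha\in[1,\infty]$.*
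2. *Under the average constraint $\mathbb E\,d_{\mathrm H}(X,Y)\le D$, the same distinction is PSPACE-hard for every fixed $\alpha\in(1,\infty]$.*

*Proof.* Let $\ell$ be the length of $\Psi$, so that $\log L$ and $\log(1/\rho)$ are $O(\log\ell)$. Part 1 follows from (2) and Theorems 4 and 5.

For Part 2, let $\Psi$ be false. Markov's inequality gives $\Pr[d_{\mathrm H}\le(1+\rho)D]\ge\rho/2$. Hence $\Pr[S\in\Lambda(Y)]\ge\rho/4$ for large $\ell$. Taking $\hat P$ uniform on the list in (1) gives
$$\mathcal L_\alpha(S\to Y)\ge\ell-\log L-\frac{\alpha}{\alpha-1}\log\frac4\rho .\qquad\blacksquare$$

## VI. Conclusion

For data described by programs, the optimal tradeoff with a sensitive attribute admits essentially no approximation below PSPACE. Zero leakage cannot be distinguished from nearly complete disclosure, whatever the value of $\alpha$. The choice of $\alpha$ does matter for auditing, where the two endpoints are much easier than the intermediate orders unless $\mathrm{AM}=\mathrm{PSPACE}$.

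These are worst-case results, and they do not exclude efficient methods for structured data. Three questions remain open. First, our argument does not cover a binary secret, for which the problem is one of bipartite matching. Second, Theorem 1 does not decide whether $C_\alpha$ can be approximated within a constant factor in PH. Third, Theorem 5 tolerates only an inverse-polynomial relative increase in the Hamming radius.

## Appendix A: Proof of Lemma 1

**Arithmetization.** We follow [13]. Let $\Psi$ have variables $z_1,\dots,z_v$. Replace each clause by one minus the product of its negated literals, and multiply these polynomials. The result has degree at most $3$ in each variable.

For a polynomial $f$, let $f^0,f^1$ be its restrictions to $z_i=0,1$. Consider the operations
$$f\mapsto f^0f^1,\qquad f\mapsto1-(1-f^0)(1-f^1),\qquad f\mapsto(1-z_i)f^0+z_if^1,$$
which perform universal quantification, existential quantification and linearization in $z_i$. For $i=v,\dots,1$, linearize in every variable and then quantify $z_i$ as $\Psi$ prescribes. Append further linearizations until the number $m$ of operations makes $M=m+1$ a power of two. Work over the field $\mathbb F$ of size $q=8M$.

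This yields polynomials $f_m,f_{m-1},\dots,f_0$ of degree at most $3$ in each variable. The first is computable in polynomial time. The last is the constant $1$ if $\Psi$ is true and $0$ otherwise. Let $i_j$ be the variable of the operation that takes $f_j$ to $f_{j-1}$, and put $i_0=1$.

Put $\Xi=\mathbb Z_M\times\mathbb F^{v-1}$. For $\xi=(j,z)$ and $t\in\mathbb F$, let $z_t\in\mathbb F^v$ be obtained by inserting $t$ in position $i_j$ of $z$. Let $\mathcal H$ consist of the univariate polynomials of degree at most $3$. For $j\ge1$, put $h_\xi^\star(t)=f_j(z_t)$. Then
$$f_{j-1}(z_t)=\Phi_j\big(t,h^\star_\xi(0),h^\star_\xi(1)\big),\tag{4}$$
where $\Phi_j$ is given by the corresponding operation. Note that $\Phi_j(t,1,1)=1$. For $j=0$, choose $h_\xi^\star$ arbitrarily.

**Cells.** Put $\mathcal W=\mathbb Z_M\times\mathbb F^v\times\mathbb F$, and call the first coordinate the *level*. For $\xi=(j,z)$ and $h\in\mathcal H$, define
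$$(A_t,B_t)=\begin{cases}\big(\Phi_j(t,h(0),h(1)),\ h(t)\big),&j\ge1,\\ \big(f_m(z_t),\ 1\big),&j=0,\end{cases}$$
and
$$\mathcal C(\xi,h)=\{(j-1,z_t,c):t\in\mathbb F,\ c\ne A_t\}\ \cup\ \{(j,z_t,B_t):t\in\mathbb F\}.$$
Levels are taken modulo $M$. The two sets have $q(q-1)$ and $q$ elements, so the cell has $K$ elements.

**Part 1.** An element of level $j$ can lie in the cells of only two indices $\xi$, one with first coordinate $j$ and one with $j+1$. Trying all labels lists the cells that contain it. For $j\ge1$, the element $(j,z',c)$ is covered from index level $j$ by the constant label $c$. An element $(0,z',c)$ is covered from index level $0$ if $c=1$, and otherwise from index level $1$ by the constant label $1$.

**Part 2.** If $\Psi$ is true and $h=h^\star_\xi$, then (4) gives $A_t=f_{j-1}(z_t)$ and $B_t=f_j(z_t)$. These identities also hold for $j=0$. Thus $(j,z',c)$ is covered from index level $j$ exactly when $c=f_j(z')$, and from index level $j+1$ exactly when $c\ne f_j(z')$.

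**Part 3.** Let $\Psi$ be false. Let $G$ be the set of all elements $(j,z',f_j(z'))$, and let $E$ be the set of elements of level $m$. Put $\psi_0=q\mathbf 1_G+\mathbf 1_E$. Its mean is $1+1/M=1+8/q$.

Consider a cell with $j\ge1$. If $h=h^\star_\xi$, it contains exactly $q$ elements of $G$. If $h\ne h^\star_\xi$, its first part contains at most $q$ elements of $G$. Its second part contains at most $3$, because distinct cubics agree in at most three points. In either case the cell contains at most $q$ elements of $E$. Hence $\psi_0$ sums to at most $q(q+3)+q=q^2+4q$.

A cell with $j=0$ misses $G$: its first part excludes the values of $f_m$, and its second part uses the value $1$, whereas $f_0=0$. On such a cell $\psi_0$ sums to less than $q^2$.

The function $\psi=(\psi_0-1-8/q)/q$ therefore has mean zero, takes values in $[-1,1]$, and sums to at most $-4$ on every cell. $\blacksquare$

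## Appendix B: Proof of Theorem 1

**Hardness.** Let $V(\cdot|\xi,h)$ be uniform on $\mathcal C(\xi,h)$. Let $U$ be uniform on $\mathcal W$, and put $k_0=\log|\Xi|$. Every entry of $V$ is $0$ or $1/K$, so
$$\sum_xP(x)V(w|x)^\alpha=K^{1-\alpha}\,PV(w).$$
It follows that, for $1\le\alpha<\infty$,
$$I_\alpha(P,V)=k_0-D_{1/\alpha}(PV\|U).\tag{5}$$

If $\Psi$ is true, the uniform distribution on the pairs $(\xi,h^\star_\xi)$ gives $PV=U$. Hence $C_\alpha(V)=k_0$ for all $\alpha$. If $\Psi$ is false, $\psi$ has mean zero under $U$ and mean at most $-4/K$ under every $PV$. Therefore
$$\|PV-U\|_1\ge4/K\quad\text{for every }P.\tag{6}$$
By (5) and (F3), $C_\alpha(V)\le k_0-8/(\alpha K^2)$.

Take $W=V^{\otimes N}$ and $k=Nk_0$. By (F2), the gap is at least $8N/(\alpha K^2)$, while $|W|=N|V|$. A sufficiently large $N\le\mathrm{poly}$ gives $8N/K^2\ge|W|^{1-\delta}$, which proves Part 1. Taking $N\ge\alpha K^2/8$ and threshold $Nk_0-1$ proves hardness in Part 2.

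**Upper bounds for finite $\alpha$.** We use a rounded iteration of Arimoto-Blahut type [17], [18]. Put $\eta=\alpha-1$ if $\alpha>1$, and $\eta=1$ if $\alpha=1$. For $P$ of full support, let
$$Q_P(y)\propto\Big(\sum_xP(x)W(y|x)^\alpha\Big)^{1/\alpha}.$$
We claim that
$$\sum_xP(x)\,2^{\eta D_\alpha(W_x\|Q_P)}\le2^{\eta C_\alpha(W)}.\tag{7}$$
For $\alpha>1$, the left side equals $2^{\eta I_\alpha(P,W)}$. For $\alpha=1$, normalize its summands to a distribution $P'$. The logarithm of the left side is then
$$I_1(P',W)+D_1(P'W\|PW)-D_1(P'\|P),$$
which is at most $C_1(W)$ by data processing.

Put $G_0=0$. For $t=1,\dots,T$, let $P_t\propto2^{G_{t-1}}$ and $G_t=G_{t-1}+g_t$, where $g_t(x)$ is an integer within $1$ of $\eta D_\alpha(W_x\|Q_{P_t})$. By (7) and induction,
$$\sum_x2^{G_t(x)}\le2^{\,n+t(\eta C_\alpha+1)}.\tag{8}$$
Applying (F1) to the average of the distributions $Q_{P_t}$ gives $\eta TC_\alpha\le\max_xG_T(x)+T$. Together with (8), this yields
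$$\Big|\frac{\max_xG_T(x)}{\eta T}-C_\alpha(W)\Big|\le\frac{1+n/T}{\eta}.\tag{9}$$

By (8) and $g_t\ge-1$, the values $|G_t(x)|$ are polynomially bounded. The value $g_t(x)$ is obtained from $G_{t-1}$ by a constant number of nested sums of nonnegative terms. For $\alpha=1$, write the divergence as a cross-entropy minus an entropy, both of which are polynomially bounded. Inverse-polynomial relative accuracy in these sums suffices. Rounding errors do not accumulate, because $P_t$ is defined exactly by the integers already chosen.

Each sum can be evaluated in polynomial space by recursive calls, and the recursion depth is $O(T)$. Apply (9) to $W^{\otimes N}$, with a constant $N>4/\eta$ and $T=Nn$, and divide by $N$. The error is below $1/2$, which completes Part 2.

For Part 3, we use Stockmeyer's theorem [19]. Relative to any oracle, an exponentially long sum of efficiently computable nonnegative numbers can be approximated to inverse-polynomial relative error in $\mathrm P^{\Sigma_2^p}$. Thus a constant number of iterations stays within PH. Apply (9) to $W^{\otimes T}$ with a constant $T\ge2/(\eta\varepsilon)$, and divide by $T$.

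**The order $\alpha=\infty$.** This part uses the standard set lower bound protocol [20]. In a *test at level $\beta$*, Arthur sends a pairwise independent hash function with $\max(\beta,0)$ output bits. A set contains an element hashed to zero with probability at least $15/16$ if its size is at least $2^{\beta+4}$. The probability is at most $1/16$ if its size is at most $2^{\beta-4}$.

Let $W$ use $r$ coins. Let $\mu(y)$ be the largest number of coin strings that send a single input to $y$, so that $\sum_y\mu(y)=2^{r+C_\infty}$. After taking a tensor power, we may assume that this sum is at most $Z$ in the no case and at least $2^{20}(r+1)Z$ in the yes case. Here $Z$ is a known power of two.

Put $\mathcal A_i=\{y:\mu(y)\ge2^i\}$. In the no case, $2^i|\mathcal A_i|\le Z$ for every integer $i$. In the yes case, $2^i|\mathcal A_i|\ge2^{20}Z$ for some $0\le i\le r$.

Merlin names $i$. Arthur tests the outputs at level $\log Z-i+14$, and Merlin returns an output $y$ hashed to zero together with an input $x$. Arthur then tests, at level $i-4$, the coin strings that send $x$ to $y$.

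In the yes case, Merlin succeeds with probability at least $7/8$. In the no case, he can choose $y\in\mathcal A_{i-8}$ with probability at most $1/16$. For any other $y$, he passes the second test with probability at most $1/16$. A constant number of rounds collapses to AM [21].

For hardness, take an AM protocol with $r\ge3$ coins and error at most $1/16$. Let a deterministic circuit map a coin string and a reply to the coin string if Arthur accepts, and to a fixed extra symbol otherwise. Its maximal leakage is the logarithm of its image size. This is at least $r-1$ in the yes case and at most $r-2$ in the no case. $\blacksquare$

## Appendix C: Proof of Theorem 2

Let $X$ be uniform on $\mathcal W$. A release is a pair $(\xi,h)$, and it is admissible if its cell contains $X$. Use $V$, $U$ and $k_0$ from Appendix B.

If $\Psi$ is true, release the cell of the partition that contains $X$. This mechanism has $2^{k_0}$ outputs, so every maximal $\alpha$-leakage is at most $k_0$.

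If $\Psi$ is false, consider any feasible mechanism, and let $Q$ be its output distribution. Joint convexity of relative entropy, (6) and (F3) give
$$I(X;Y)=k_0+\mathbb E\,D_1(P_{X|Y}\|V_Y)\ge k_0+D_1(U\|QV)\ge k_0+8/K^2.$$

Now take $N$ independent records and require admissibility for each. Independence gives $I(X^N;Y^N)\ge\sum_iI(X_i;Y_i)$. Every maximal $\alpha$-leakage is at least the MI, so the gap is at least $8N/K^2$. The distortion circuit has size $N\cdot\mathrm{poly}$, and a large enough $N\le\mathrm{poly}$ proves hardness.

By (3), for $\alpha>1$ the quantity $2^{\mathrm{PUT}^{\max}_\alpha}$ is the value of a fractional covering program of exponential size. Such programs can be approximated within any fixed factor $1+\varepsilon$ in polylogarithmic parallel time [22], and hence in polylogarithmic space [23]. For the present program, this is polynomial space. $\blacksquare$

## Appendix D: Proof of Lemma 2

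For $\xi\in\Xi$, $h\in\mathcal H$ and $a\in\mathbb Z_K$, put a vertex $p(\xi,h,a)$ in $\mathcal V_0$ and a vertex $r(\xi,h,a)$ in $\mathcal V_1$. Let $\mathcal V_2$ consist of $\mathcal W$ and additional vertices $o(\xi,h',a)$ with $h'\ne0$. Each part has $K|\Xi||\mathcal H|$ vertices. The elements of $\mathcal W$ can take the unused names $(\xi,0,a)$.

The edges are those of the following triangles:
$$\{p(\xi,h,a),\ r(\xi,h,a),\ w_a(\xi,h)\},\tag{10}$$
$$\{p(\xi,h,a+1),\ r(\xi,h,a),\ o(\xi,h',a)\},\qquad h'\ne0.\tag{11}$$
By Lemma 1, the neighbors can be listed in polynomial time, and the degrees are at most $\Delta=4q^4$.

There are no other triangles. Indeed, the neighbors of $r(\xi,h,a)$ in $\mathcal V_0$ are $p(\xi,h,a)$ and $p(\xi,h,a+1)$. It shares only $w_a(\xi,h)$ with the first, and only the vertices $o(\xi,\cdot,a)$ with the second.

Suppose that $\Psi$ is true. For every $\xi$ and $a$, take the triangle (10) with $h=h^\star_\xi$. For each $h\ne h^\star_\xi$, take the triangle (11) with $h'=h-h^\star_\xi$. These triangles cover each vertex exactly once.

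Suppose that $\Psi$ is false. Define $\chi'=\psi+4/K$ on $\mathcal W$ and $\chi'=0$ on the vertices $o$. The sum of $\chi'$ over every cell is then nonpositive. For $0\le a<K$, put
$$\sigma_a(\xi,h)=\sum_{a'<a}\chi'(w_{a'}(\xi,h)),$$
and define
$$\chi'(p(\xi,h,a))=\sigma_a(\xi,h),\qquad\chi'(r(\xi,h,a))=-\sigma_{(a+1)\bmod K}(\xi,h).$$

The sum over (11) is zero. The sum over (10) is zero for $a<K-1$, and equals the sum over the cell for $a=K-1$. Thus every triangle has nonpositive sum.

The means of $\chi'$ on $\mathcal V_0$ and $\mathcal V_1$ cancel, and its mean on $\mathcal V_2$ is $4/(Kq^4)$. Also $|\chi'|\le2K$. Subtract from $\chi'$ its mean on each part, and divide by $4K$. The resulting function has the required properties with $\gamma=q^{-8}$. $\blacksquare$

## Appendix E: Proof of Theorem 3

**Encoding a vertex.** We use the polynomial designs of Nisan and Wigderson [24]. Let $\mathbb E$ be a field of characteristic two and size $R$, where $\Delta b<R\le\mathrm{poly}$. Read a vertex name $u\in\{0,1\}^b$ as a polynomial of degree less than $b$, and put
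$$T_u=\{(\beta,u(\beta)):\beta\in\mathbb E\}.$$
Each set has $R$ elements. The sets of two distinct names share fewer than $b$ elements.

A block has three regions, indexed by $c\in\mathbb Z_3$, each with coordinate set $\mathbb E^2$. For $u\in\mathcal V_c$, define the word $x(u)$ as follows:

- In region $c$, it equals $+2$ on $T_u$.
- In region $c-1$, it equals $-2$ outside the union of the sets $T_{u'}$, taken over the neighbors $u'\in\mathcal V_{c-1}$ of $u$.
- All other entries are zero.

The positive entries determine $c$ and $u$.

The words of $u'\in\mathcal V_{c-1}$ and $u\in\mathcal V_c$ can have opposite nonzero entries only in region $c-1$. If the vertices are adjacent, there are no such entries. If they are not adjacent, the sets of the neighbors of $u$ cover fewer than $\Delta b<R$ points of $T_{u'}$, so such an entry exists. Consequently, for $u_c\in\mathcal V_c$:

- **(a)** If $u_0,u_1,u_2$ form a triangle, some $y\in\{-1,1\}^{3R^2}$ is within distance $1$ of all three words. Take $y=+1$ wherever one of them is positive, and $y=-1$ elsewhere.
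- **(b)** If some real vector is at distance less than $2$ from all three words, then $u_0,u_1,u_2$ form a triangle.

**The dataset.** Write secrets as $\ell$-bit strings. Let $g_1,\dots,g_J$, with $J=81\ell^2$, be the functions obtained by reading an ordered pair of bit positions and applying any map $\{0,1\}^2\to\mathbb Z_3$. Any three distinct strings have distinct patterns on some pair of positions. Hence some $g_j$ maps them onto $\mathbb Z_3$.

Choose $N$, polynomial in $\ell$ and $1/\gamma$, such that
$$J e^{-N\gamma^2/18}\le2^{-\ell-20}.$$
Given $S=s$, draw vertices $u_{j,i}$ independently and uniformly from $\mathcal V_{g_j(s)}$, for $j\le J$ and $i\le N$. Let $X$ be the concatenation of the words $x(u_{j,i})$.

**The true case.** Fix a partition into triangles. In each block, recover the vertex and release the vector that (a) assigns to its triangle. A uniform vertex of any part belongs to a uniform triangle of the partition. Thus, given any $S=s$, the released blocks are independent with a common distribution that does not depend on $s$.

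**The false case.** For a real block $y$, put
$$\phi_c(y)=\max\{\chi(u):u\in\mathcal V_c,\ \|x(u)-y\|_\infty<2\},$$
with value $-\infty$ if the set is empty. By (b) and Lemma 2,
$$\phi_0(y)+\phi_1(y)+\phi_2(y)\le-\gamma.\tag{12}$$
For a complete release $y=(y_{j,i})$, define
$$\Lambda(y)=\Big\{s\in\mathcal S:\ \frac1N\sum_{i=1}^N\phi_{g_j(s)}(y_{j,i})>-\frac\gamma3\ \text{ for every }j\Big\}.$$

Suppose that three distinct secrets belong to $\Lambda(y)$. Choose $j$ so that $g_j$ maps them onto $\mathbb Z_3$. Adding their three inequalities contradicts (12). Hence $|\Lambda(y)|\le2$.

If $\|X-Y\|_\infty<2$, then $\phi_{g_j(S)}(Y_{j,i})\ge\chi(u_{j,i})$ in every block. Given $S$, the variables $\chi(u_{j,i})$ are independent, have mean zero and lie in $[-1,1]$. Hoeffding's inequality and a union bound give
$$\Pr[S\notin\Lambda(Y)]\le Je^{-N\gamma^2/18}\le2^{-\ell-20}.$$
The exceptional event depends only on the sampled vertices. The bound therefore holds even if the mechanism acts jointly on all blocks and sees $S$. $\blacksquare$

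## Appendix F: Proof of Theorem 4

For a feasible mechanism $M$, let $\tau(M)$ be the total variation distance between $P_{S,Y}$ and $P_S\times P_Y$. The continuity bound for entropy gives
$$I(S;Y)\le\tau\ell+2\sqrt\tau .$$
Hence $\mathrm{PUT}_1\ge1/2$ implies $\tau(M)>1/(100\ell)$ for every feasible $M$.

For a Boolean function $f(s,y)$, put
$$c_f(s,y)=f(s,y)-|\mathcal S|^{-1}\sum_{s'}f(s',y)\in[-1,1].$$
Then $\tau(M)=\max_f\mathbb E_M\,c_f(S,Y)$.

Let releases have $n'$ bits. Put $\varepsilon=1/(1000\ell)$ and $T=n'/\varepsilon^2$. For $t=1,\dots,T$, define the feasible mechanism
$$M_t(y|s,x)\propto\mathbf 1\{d(x,y)\le D\}\prod_{t'<t}\big(1-\varepsilon\, c_{f_{t'}}(s,y)\big),$$
where $f_t$ attains $\tau(M_t)$ within $\varepsilon$. The multiplicative weights bound [25, Thm. 2.1] gives, for every $(s,x)$ and every admissible $y$,
$$\frac1T\sum_t\sum_{y'}M_t(y'|s,x)\,c_{f_t}(s,y')\le\frac1T\sum_tc_{f_t}(s,y)+2\varepsilon.$$

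If $\mathrm{PUT}_1=0$, average this inequality using a feasible mechanism that makes $Y$ independent of $S$. Every $c_f$ has mean zero under that mechanism, so some $t$ has $\tau(M_t)\le3\varepsilon$. Estimating all $\tau(M_t)$ within $\varepsilon$ therefore distinguishes the two cases.

To obtain $f_t(s,y)$, compare approximations of $P_{S,Y}(s,y)$ and $P_S(s)P_Y(y)$ under $M_t$, each accurate to $\varepsilon2^{-\ell-n'-2}$. These are exponentially long sums of rationals with polynomial bit length. They can be evaluated in polynomial space with recursive calls to $f_1,\dots,f_{t-1}$. The recursion depth is $T$. $\blacksquare$

## Appendix G: Proof of Corollary 2

Apply Theorem 3 with $|\mathcal S|=2^\ell$, where $\ell$ is the length of $\Psi$. Suppose that the conclusion fails for some polynomial $p$. Since $I(S;Y)\le\mathcal L_\alpha(S\to Y)$, every sufficiently long true $\Psi$ then has a feasible mechanism of size at most $p(\ell)$ with $I(S;Y)\le\ell-2$. For false $\Psi$, every feasible mechanism has $I(S;Y)\ge\ell-1.01$.

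Guess the circuit of the mechanism. Its feasibility is a coNP statement. Since
$$I(S;Y)=\ell+H(Y)-H(S,Y),$$
distinguishing the two bounds on MI is an entropy difference problem with a constant gap. Such problems are in coAM [6], and hence in $\Sigma_2^p$. The truth of $\Psi$ can therefore be decided in $\Sigma_2^p$, contrary to the assumption. $\blacksquare$

## Appendix H: Proof of Theorem 5

**Encoding a vertex.** Name the edges of the graph in Lemma 2 by strings of $b'=2b+2$ bits. Let $\mathbb E$ be a field of characteristic two and size $R\le\mathrm{poly}$, with
$$R\ge8(3\Delta^2+6)b'/\gamma.$$
Assign to each edge $e$ the graph $T_e\subseteq\mathbb E^2$ of its polynomial, as in Appendix E. Put $A(u)=\bigcup_{e\ni u}T_e$. For distinct vertices,
$$|A(u)\cap A(u')|\le R\cdot\mathbf 1\{u,u'\text{ adjacent}\}+\Delta^2b'.\tag{13}$$

A block has a main region $\mathbb E^2$ and three private regions, each of length $W_0=R^2+1$. Its length is $n_0=4R^2+3$. For $u\in\mathcal V_c$, let $x(u)$ be the indicator of $A(u)$ in the main region. Add ones in private region $c$ until the total weight is $W_0$. This padding is nonempty, so the word determines $c$. Put $D_0=W_0-R+2b'$.

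For a triangle, let $y$ be the indicator of the union of its three edge sets. It has weight at most $3R$ and shares at least $2R-b'$ ones with each of the three words. Hence it is within distance $D_0$ of each word.

Conversely, take any $u_c\in\mathcal V_c$ and any block $y$. Let $\nu=0$ if the vertices form a triangle and $\nu=1$ otherwise. Consider a position where $k$ of the three words have a one. Changing $y$ there from zero to one reduces the total distance by $2k-3$, which is at most $\binom k2$. By (13),
$$\sum_c d_{\mathrm H}(x(u_c),y)\ge3W_0-\sum_{c<c'}|A(u_c)\cap A(u_{c'})|\ge3D_0+R\Big(\nu-\frac\gamma8\Big).\tag{14}$$

**The dataset.** Set
$$\theta=\frac\gamma{24},\qquad B=1+\frac{4n_0}R,\qquad\varepsilon=\frac{\theta^2}{6B^2},\qquad L=\Big\lceil\frac1\varepsilon\Big\rceil,\qquad\rho=\frac{\theta R}{2D_0}.$$
Let $\mathbb G$ be the smallest field of characteristic three with at least $(\ell+20)/\varepsilon$ elements. Read each secret as a polynomial of degree less than $\ell$ with coefficients $0$ and $1$. For $i=(\beta,\mu)\in\mathbb G^2$, put
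$$g_i(s)=\operatorname{Tr}(\mu\,s(\beta))\in\mathbb Z_3,$$
and let $N=|\mathbb G|^2$.

Two distinct secrets have the same value at a fraction at most $\varepsilon$ of the points $\beta$. At every other $\beta$, their hashes agree for exactly one third of the values $\mu$. Thus they agree on a fraction at most $1/3+\varepsilon$ of the indices $i$.

Given $S=s$, draw $u_i$ independently and uniformly from $\mathcal V_{g_i(s)}$. Let $X$ be the concatenation of the words $x(u_i)$, and put $D=ND_0$.

**The true case.** Each block determines its part. The mechanism draws a vertex uniformly from those vertices of this part that have the observed word. It then releases the vector associated with that vertex's triangle in a fixed partition. The total distortion is at most $D$. As in Appendix E, the released blocks are independent and their distribution does not depend on $S$.

**The false case.** Put
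$$\phi_c(y)=\max_{u\in\mathcal V_c}\Big[\chi(u)-\frac4R\big(d_{\mathrm H}(x(u),y)-D_0\big)\Big].$$
Then $|\phi_c|\le B$. Lemma 2 gives $\sum_c\chi(u_c)\le-\gamma+4\nu$ for every triple. Combining this with (14), we obtain
$$\bar\phi(y):=\frac13\sum_c\phi_c(y)\le-\frac\gamma6=-4\theta.$$
For a complete release $y=(y_i)$, define
$$F_y(s)=\frac1N\sum_i\big[\phi_{g_i(s)}(y_i)-\bar\phi(y_i)\big],\qquad\Lambda(y)=\{s:F_y(s)\ge\theta\}.$$

If $d_{\mathrm H}(X,Y)\le(1+\rho)D$, then
$$F_Y(S)\ge\frac1N\sum_i\chi(u_i)-\frac{4\rho D_0}R+4\theta=\frac1N\sum_i\chi(u_i)+2\theta.$$
By Hoeffding's inequality, the average of the $\chi(u_i)$ is below $-\theta$ with probability at most $e^{-N\theta^2/2}\le2^{-\ell-20}$. Outside this event, $S\in\Lambda(Y)$.

It remains to bound the list size, which we do by the argument behind the Johnson bound. On arrays indexed by $(i,c)$, use the inner product
$$\langle a,a'\rangle=N^{-1}\sum_{i,c}a(i,c)\,a'(i,c).$$
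Put $a_s(i,c)=\mathbf 1\{g_i(s)=c\}-1/3$ and $\phi(i,c)=\phi_c(y_i)$. Then
$$F_y(s)=\langle a_s,\phi\rangle,\qquad\|\phi\|^2\le3B^2,\qquad\|a_s\|^2\le1,\qquad\langle a_s,a_{s'}\rangle\le\varepsilon\quad(s\ne s').$$
With $l=|\Lambda(y)|$, the Cauchy-Schwarz inequality gives
$$l^2\theta^2\le3B^2\Big\|\sum_{s\in\Lambda(y)}a_s\Big\|^2\le3B^2(l+l^2\varepsilon)=3B^2l+\frac{l^2\theta^2}2.$$
Therefore $l\le6B^2/\theta^2\le L$.

For $|\mathcal S|=3$, use $g_i(s)=s$ in every block instead. Then $\sum_sF_y(s)=0$, so the list has at most two elements. The rest of the proof is unchanged. $\blacksquare$
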